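# Quantum non-locality at arbitrary distance in disordered fermions: exact results for the CHSH function and its extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell non-locality in the ground state of the extended Harper model has so far been observed numerically, between nearby sites. We study it analytically in the infinite chain. Throughout the localized phase, blocks of fixed size at arbitrarily large distance violate the Clauser-Horne-Shimony-Holt (CHSH) inequality almost maximally, for suitable fillings and with positive probability over the phase shift. For a strong potential, single sites suffice. Moreover, $2^k$ mutually distant blocks can share an almost perfect W state, which violates the three-party Mermin-Klyshko-Svetlichny (MKS) inequality. In the extended phase, we prove that two-site violation has a finite range at every filling, while adjacent blocks violate the CHSH inequality across every bond. The latter property is lost where the critical phase begins, so the CHSH function locates both boundaries of the extended phase exactly. We also prove nearest-neighbor violation at half filling in an open part of the critical phase.

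## I. Introduction

The violation of a Bell inequality [1,2] is a stronger property than entanglement, and it is harder to find in many-body ground states. In a translation invariant chain, monogamy prevents two sites from violating the CHSH inequality [3]. Exponential clustering also limits the violation between distant regions [4]. Inhomogeneity removes the first obstruction: violations have been found numerically in random XX chains [5], and specially designed chains entangle their two ends [6].

For quasi-periodic disorder, Kuno [7] computed the CHSH function and the three-site MKS polynomial in finite chains of the extended Harper model, at distances up to six sites. Their averages respect the classical bounds but change visibly at the phase transitions. Individual groups of nearby sites violate the bounds with a finite probability. Long-range resonances have since been seen in excited states of short interacting quasi-periodic chains [8]. These numerical studies leave two questions. Can ground-state non-locality reach long distances, and does it mark the phase boundaries exactly? We know of no rigorous result on either.

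This work gives a positive answer to both. We find that the strongest non-locality occurs in the localized phase, where it has unbounded range and approaches the quantum bound $2\sqrt2$. In the extended phase we exclude this behavior at all fillings.

The mechanism is a mirror resonance at the Fermi level. Such resonances of single-particle eigenfunctions are known [9,10], and Jitomirskaya and Liu described their hierarchy for the almost Mathieu operator [11]. Our Green function estimate adapts the interpolation method of Refs. [12–14], and an area law in the localized regime was proved in Ref. [15]. A Bell test needs further input, because the Jordan-Wigner (JW) string between the parties can destroy the coherence of a resonant orbital. We control the whole Fermi sea uniformly in the distance and absorb the string into local observables.

Section II defines the model. Section III states and proves the results for the CHSH function, and Sec. IV treats the MKS polynomial. We conclude in Sec. V. The spectral estimates are given in the Appendices.

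## II. Model

We consider the infinite chain

$$H_f=\sum_j\left[J_j(f_j^\dagger f_{j+1}+\text{h.c.})+h_jf_j^\dagger f_j\right],$$

$$J_j=1+\Delta_1\cos2\pi[\theta+(j+\tfrac12)\beta],\qquad h_j=\Delta_2\cos2\pi(\theta+j\beta), \tag{1}$$

with $\Delta_1,\Delta_2\ge0$. This is the standard form of the model [16,17]. Reference [7] writes $J_j$ with a different constant phase relative to $h_j$. The two forms agree for $\Delta_1=0$ and for $\Delta_2=0$; elsewhere our statements refer to Eq. (1).

Let $\|x\|_{\mathbb T}$ be the distance from $x$ to the integers. We assume that $\beta$ is Diophantine, that is, $\|m\beta\|_{\mathbb T}\ge\kappa|m|^{-\tau}$ for all $m\ne0$ and some $\kappa,\tau>0$. This includes $\beta=(\sqrt5-1)/2$. The model has three phases [17–19]:

- extended, for $\Delta_1<1$ and $\Delta_2<2$;
- critical, for $\Delta_1>\max(1,\Delta_2/2)$;
- localized, for $\Delta_2>2\max(1,\Delta_1)$.

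Let $H$ be the single-particle matrix. Its spectrum $\Sigma$ does not depend on $\theta$. The ground state $\omega$ at chemical potential $\mu$ is the quasi-free state with

$$\omega(f_j^\dagger f_k)=P_{jk},\qquad P=\mathbf 1_{(-\infty,\mu]}(H).$$

The filling is $\nu=N(\mu)$, where $N$ is the integrated density of states. The function $N$ is continuous and increases only on $\Sigma$. For given $\nu$ and almost every $\theta$, the state $\omega$ is the local limit of the ground states of long open chains.

As in Ref. [7], the parties measure the spins defined by the JW transformation [20]. Local spin expectations are polynomials in finitely many entries of $P$. We use two properties of this projection.

**(P1)** $P$ is strongly continuous in $(\theta,\mu)$ wherever $\mu$ is not an eigenvalue of $H$.

**(P2)** If no $J_j$ vanishes, then $P_{00}=1$ requires $\mu\ge\max\Sigma$, and $P_{00}=0$ requires $\mu\le\min\Sigma$.

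The first is standard, and the second is proved in Appendix A. Below, $\delta_j$ is the orbital of site $j$, $\chi$ is the projection onto the sites $j\le0$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

## III. Investigation of non-locality by the CHSH function

### A. CHSH function of sites and blocks

For disjoint blocks $A$ and $B$ of consecutive sites, let

$$\mathcal C(A,B)=\max\ \omega\big(a(b+b')+a'(b-b')\big),$$

where $a,a'$ and $b,b'$ are spin observables of norm at most one in $A$ and $B$. Then $2\le\mathcal C\le2\sqrt2$, and $\mathcal C>2$ means a violation. For the single sites $0$ and $r$, we have $\mathcal C=\max(2,C_{\max})$ with [7,21]

$$C_{\max}=2\max\Big\{\sqrt2\,|t_{xx}|,\ \sqrt{t_{xx}^2+t_{zz}^2}\Big\},\qquad t_{\alpha\alpha}=\omega(\sigma_0^\alpha\sigma_r^\alpha). \tag{2}$$

The violation probability $p_v(r)$ is the measure of the set of $\theta\in[0,1)$ with $C_{\max}>2$.

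We introduce two indicators:

$$B_{\rm far}=\sup_\ell\,\limsup_{r\to\infty}\,\sup_{\theta,\mu}\ \mathcal C([-\ell,\ell],[r-\ell,r+\ell]),$$

$$B_{\rm adj}=\sup_\ell\,\inf_\theta\ \mathcal C([-\ell,0],[1,\ell+1]).$$

The first measures the non-locality that survives at infinite distance. The second, taken at fixed $\mu$, measures the non-locality across the least favorable bond.

### B. Non-local violation regimes

**Theorem 1 (extended phase).** *Let $\Delta_1<1$ and $\Delta_2<2$.*

*(a) The joint state of a fixed number of blocks of fixed size tends to the product of its marginals as all mutual distances grow, uniformly in $\theta$ and $\mu$. In particular, $B_{\rm far}=2$.*

*(b) There is an $r_0$ such that $C_{\max}\le2$ for all $r>r_0$, all $\theta$ and all $\mu$.*

*(c) $B_{\rm adj}>2$ at every filling $0<\nu<1$.*

*In contrast, $B_{\rm adj}=2$ whenever $\Delta_1\ge1$.*

Let $|W_n\rangle$ be the equal superposition of the $n$-qubit basis states with one excitation. For $n=2$ it is a Bell state.

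**Theorem 2 (localized phase).** *Let $\Delta_2>2\max(1,\Delta_1)$. Fix $\epsilon>0$, a power of two $n\ge2$, and an open interval of fillings in $(0,1)$. There is a block size with the following property. For every $d$, one can find*

- *$n$ blocks of this size at mutual distances larger than $d$, with one qubit in each,*
- *a filling in the given interval, and*
- *a non-empty open set of $\theta$,*

*for which the state of the $n$ qubits has fidelity larger than $1-\epsilon$ with $|W_n\rangle$. If $\Delta_2$ exceeds a threshold independent of $d$, the blocks can be single sites.*

Taking $n=2$ gives $B_{\rm far}=2\sqrt2$ in the whole localized phase. For large $\Delta_2$, it gives $C_{\max}$ close to $2\sqrt2$ and $p_v(r)>0$ at arbitrarily large $r$. The filling depends on the distance, but it can be chosen as close to $1/2$ as desired.

The two theorems are summarized as follows.

| Phase | Exact values |
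|---|---|
| Extended | $B_{\rm adj}>2$ and $B_{\rm far}=2$ |
| Critical | $B_{\rm adj}=2$ |
| Localized | $B_{\rm far}=2\sqrt2$ |

The conditions in the first row therefore hold in the extended phase and in neither of the other two.

**Theorem 3 (critical phase).** *Let $\beta=(\sqrt5-1)/2$ and $\nu=1/2$. Then $p_v(1)>0$ for all couplings in a neighborhood of the segment $1\le\Delta_1\le8$, $\Delta_2=0$.*

This confirms the nearest-neighbor violation of Ref. [7] in an open part of the critical phase. The neighborhood also contains points with $\Delta_1<1$, so the onset of $p_v(1)$ does not itself mark the transition.

### C. Calculation method for the Jordan-Wigner string

Let $v$ be a real unit vector supported in a block $A$, and put $f(v)=\sum_jv(j)f_j$. Let $D$ be a real symmetric matrix with the following properties. It is the identity to the left of $A$ and zero to the right, it does not couple $A$ to other sites, and $Dv=0$. Define

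$$S=f(v)\,e^{i\pi\hat D},\qquad \hat D=\sum_{j,k}D_{jk}f_j^\dagger f_k .$$

The part of the exponential to the left of $A$ cancels the JW string of $f(v)$. Thus $S$ acts only on the spins of $A$. Since $\hat D$ commutes with $f(v)$,

$$S^2=0,\qquad S^\dagger S=f^\dagger(v)f(v),\qquad SS^\dagger=1-S^\dagger S .$$

Hence $S$ is the lowering operator of a qubit in $A$. For a single site it equals $\pm\sigma^-$. The matrices $D_i,D_j$ of two disjoint blocks commute, and

$$S_j^\dagger S_i=f^\dagger(v_j)\,e^{-i\pi(\hat D_j-\hat D_i)}f(v_i). \tag{3}$$

Now let $E$ be a simple eigenvalue of $H$ with real normalized eigenvector $\psi$, and let $Q=\mathbf 1_{(-\infty,E)}(H)$. We say that $\psi$ is *$\delta$-split* over $n$ disjoint blocks if they carry pairs $(v_i,D_i)$ as above with

$$\Big\|\psi-n^{-1/2}\sum_iv_i\Big\|\le\delta,\qquad\|Qv_i\|\le\delta,\qquad\|[D_i,Q]\|_2\le\delta. \tag{4}$$

**Lemma 1.** *If $\psi$ is $\delta$-split and $\mu=E$, the state of the $n$ qubits has fidelity $1-O(\delta)$ with $|W_n\rangle$, after local phase rotations. The constant depends only on $n$.*

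*Proof.* Let $\Omega$ be the Fermi sea of $Q$. The state $\omega$ is represented by $\Psi=f^\dagger(\psi)\Omega$. Since $\|f(v_i)\Omega\|=\|Qv_i\|$, Eq. (4) gives

$$f(v_i)\Psi=n^{-1/2}\Omega+O(\delta),\qquad f(v_j)f(v_i)\Psi=O(\delta).$$

By the second relation, two or more qubits are excited with probability $O(\delta^2)$.

In the state $\Omega$, the operator $\hat D_j-\hat D_i$ has variance $\frac12\|[D_j-D_i,Q]\|_2^2\le2\delta^2$. Its mean is $(\alpha_j-\alpha_i)/\pi$, where $\alpha_j=\pi\operatorname{tr}Q(D_j-D_1)$. Equation (3) therefore gives

$$\omega(S_j^\dagger S_i)=n^{-1}e^{-i(\alpha_j-\alpha_i)}+O(\delta).$$

Replace $S_i$ by $e^{-i\alpha_i}S_i$. The operator $n^{-1}\sum_{i,j}S_j^\dagger S_i$ then has expectation $1+O(\delta)$. It conserves the number of excitations, has norm at most $n$, and equals $|W_n\rangle\langle W_n|$ on states with at most one excitation. This proves the claim. ∎

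### D. Extended phase: proof of Theorem 1

Appendix A shows that in this phase $H$ has no eigenvalue for any $\theta$, and that $\omega$ is a pure state of the spin chain. Thus (P1) holds everywhere. We may restrict $\mu$ to a compact interval.

*(a)* Suppose that a block does not decouple uniformly from distant spins. By shifting $\theta$ we may fix its position. Then there are convergent parameters $(\theta_k,\mu_k)$, an operator $a$ in the block, and operators $0\le b_k\le1$ whose distance from the block diverges, such that

$$|\omega_k(ab_k)-\omega_k(a)\omega_k(b_k)|\ge c>0. \tag{5}$$

By (P1), $\omega_k$ converges to the ground state $\omega$ at the limiting parameters. Along a subsequence, $F(x)=\lim_k\omega_k(xb_k)$ exists for every local operator $x$. Since $b_k$ eventually commutes with $x$, we have $0\le F\le\omega$. Purity gives $F=F(1)\,\omega$, which contradicts Eq. (5). Induction on the number of blocks completes the proof.

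*(b)* Let $q$ be the probability that exactly one of the sites $0,r$ is occupied. Then $t_{zz}=1-2q$ and $|t_{xx}|\le q$. Suppose that violations occur along a sequence $r\to\infty$.

By (a), $t_{xx}\to0$. Equation (2) then requires $t_{xx}^2>4q(1-q)$. This forces $q>4/5$ and $q(1-q)\to0$, so $q\to1$. Using (a) again, one of $P_{00},P_{rr}$ tends to $1$ and the other to $0$ along a subsequence. By compactness and (P1), there are one $\mu$ and two values of $\theta$ with $P_{00}=1$ and $P_{00}=0$. This contradicts (P2).

*(c)* Fix $\theta$. If $P$ commuted with $\chi$, it would commute with

$$\chi[\chi,H][\chi,H]^\dagger=J_0^2\,|\delta_0\rangle\langle\delta_0|.$$

Then $P_{00}\in\{0,1\}$, contrary to (P2). Hence $\chi P\chi$ is not a projection, and its spectrum contains some $p\in(0,1)$.

Take a finitely supported approximate eigenvector $v_1$ for $p$ in $j\le0$. Take $v_2$ to be a normalized finite truncation of $(1-\chi)Pv_1$. Using $P^2=P$, we can make the matrix $\langle v_i,Pv_j\rangle$ arbitrarily close to

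$$\begin{pmatrix}p&\sqrt{p(1-p)}\\ \sqrt{p(1-p)}&1-p\end{pmatrix}.$$

With $D_1=\chi-|v_1\rangle\langle v_1|$ and $D_2=\chi$, Eq. (3) reads $S_2^\dagger S_1=f^\dagger(v_2)f(v_1)$. The two qubits thus have $t_{xx}\to2\sqrt{p(1-p)}$ and $t_{zz}\to-1$, so they violate the CHSH inequality. The function $\mathcal C$ is continuous in $\theta$ and non-decreasing in $\ell$. By compactness, a single $\ell$ gives $\inf_\theta\mathcal C>2$.

Finally, for $\Delta_1\ge1$ there is a $\theta$ with $J_0=0$. The state is then a product across this bond, so $B_{\rm adj}=2$. ∎

Part (c) is related to the Bell violation between infinite half-chains studied in Ref. [22].

### E. Localized phase: proof of Theorem 2

Let $\mathcal H(g,\theta)$ be the matrix with potential $2\cos2\pi(\theta+j\beta)$ and hopping

$$\tilde J_j=g_0+g_1\cos2\pi[\theta+(j+\tfrac12)\beta]. \tag{6}$$

Then $2H/\Delta_2=\mathcal H(g,\theta)$ with $g=(2/\Delta_2,\,2\Delta_1/\Delta_2)\in[0,1)^2$. We fix $\Delta_1$ and use these rescaled energies. We also allow $g=0$, which corresponds to $\Delta_2=\infty$.

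We call $(\theta,E,\psi)$ *regular* at $g$ if two conditions hold:

1. $E$ is a simple eigenvalue of $\mathcal H(g,\theta)$ with real normalized eigenvector $\psi$, and $\psi(0)>0$.
2. For some $m_0,\tau'\ge1$,

$$\|2\theta+m\beta\|_{\mathbb T}\ge|m|^{-\tau'}\qquad(|m|\ge m_0). \tag{7}$$

By Kronecker's theorem [23] applied to $2\beta$, there are infinitely many $r>0$ of either parity with $\|2\theta+r\beta\|_{\mathbb T}\le9/r$. For each of them, let $\theta_r$ be the phase nearest to $\theta$ with $2\theta_r+r\beta\in\mathbb Z$. At this phase the chain is invariant under the reflection $R:j\mapsto r-j$.

The bond phases $\theta_r+(j+\frac12)\beta$ lie in $\frac12\mathbb Z+\beta\mathbb Z$ for odd $r$, and in $\frac12\mathbb Z+\beta(\mathbb Z+\frac12)$ for even $r$. These two sets are disjoint and symmetric under a change of sign. The zeros of $1+\Delta_1\cos2\pi y$, if any, form one pair $\pm y_0$ modulo one. Hence for at least one parity no hopping vanishes. We fix such a parity and call the corresponding $r$ *allowed*.

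**Proposition.** *Let $(\theta,E,\psi)$ be regular at $g$. Let $r\to\infty$ through allowed values, and let $g_r\to g$ with $g_r\ne0$. For large $r$ there are triples $(\theta_r,E_r,\psi_r)$, regular at $g_r$, such that $E_r\to E$ and, with a suitable sign for each $r$,*

$$\Big\|\psi_r-\frac{\psi\pm R\psi}{\sqrt2}\Big\|\to0,\qquad Q_r\to Q\ \text{strongly},\qquad\|[\chi,Q_r-Q]\|_2\to0.$$

*Here $Q_r$ projects onto the energies below $E_r$, and it commutes with $R$. Moreover, $\|[\chi,Q]\|_2<\infty$.*

The proof is given in Appendices B and C. We deduce Theorem 2 in four steps.

*One block.* For almost every $\theta$, Eq. (7) holds, no hopping vanishes, and the spectrum is pure point [12,13]. The eigenvalues are then simple and dense in the spectrum. Choose one with $N(E)$ in the prescribed interval. After a shift of the origin we have a regular triple.

Put $Q^\perp=1-Q-|\psi\rangle\langle\psi|$ and

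$$\tilde D=Q\chi Q+Q^\perp\chi Q^\perp.$$

This operator commutes with $Q$ and annihilates $\psi$. By the Proposition, $\tilde D-\chi$ is Hilbert-Schmidt. Let $v$ be the normalized restriction of $\psi$ to $A=[-\ell,\ell]$, and set

$$D=(1-|v\rangle\langle v|)\big[\chi+\mathbf 1_A(\tilde D-\chi)\mathbf 1_A\big](1-|v\rangle\langle v|).$$

The pair $(v,D)$ has the form required in Sec. III C. As $\ell\to\infty$, we have $v\to\psi$ and $\|D-\tilde D\|_2\to0$. Thus, for any $\delta>0$, the vector $\psi$ is $\delta$-split over one sufficiently large block.

*Doubling.* Suppose that a regular $\psi$ is $\delta$-split over $n$ blocks. Apply the Proposition and add the mirror blocks, with

$$v_i'=\pm Rv_i,\qquad D_i'=R\,(1-D_i-|v_i\rangle\langle v_i|)\,R .$$

These pairs again have the required form. Since $D_i-\chi$ has finite rank, $[D_i,Q_r]\to[D_i,Q]$ in Hilbert-Schmidt norm. Since $Q_r$ commutes with $R$,

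$$\|Q_rv_i'\|=\|Q_rv_i\|,\qquad\|[D_i',Q_r]\|_2\le\|[D_i,Q_r]\|_2+\sqrt2\,\|Q_rv_i\|.$$

Hence $\psi_r$ is $(3\delta+o(1))$-split over $2n$ blocks of the same size.

The new triple is regular, so the step can be repeated at fixed $g$. Each time we take $r$ so large that the new blocks are farther than $d$ from the old ones, and $N(E_r)$ stays in the prescribed interval. Starting from a sufficiently small $\delta$, Lemma 1 gives the required fidelity.

*Stability.* So far $\mu$ equals an eigenvalue $E$. The projection $P$ is strongly continuous as $\mu\downarrow E$, so we may move $\mu$ to a slightly larger value that is not an eigenvalue. By (P1), the fidelity bound then holds on an open set of $\theta$.

*Single sites.* At $g=0$ the matrix is diagonal. For almost every $\theta$, the triple $(\theta,2\cos2\pi\theta,\delta_0)$ is regular. Its filling is $1-2\|\theta\|_{\mathbb T}$, which we place in the prescribed interval. The choice $v=\delta_0$, $D=\chi-|\delta_0\rangle\langle\delta_0|$ satisfies Eq. (4) with $\delta=0$.

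The Proposition applies to every sequence $g_r\to0$, and $N$ is jointly continuous in the couplings and the energy. Therefore, given $\delta>0$, there are $\Delta^*$ and $r^*$ such that for all $\Delta_2>\Delta^*$ and all allowed $r>r^*$, the vector $\psi_r$ is $\delta$-split over the sites $0$ and $r$ at an admissible filling. Otherwise a sequence of exceptions would contradict the doubling step. We then continue doubling at fixed $\Delta_2$. ∎

### F. Critical phase: proof of Theorem 3

At $\Delta_2=0$, sublattice symmetry gives $N(0)=1/2$. The potential has norm at most $\Delta_2$, so half filling is always realized by some $|\mu|\le\Delta_2$.

Put $T=H-\mu$ and $m_k=(T^k)_{00}$. For almost every $\theta$, zero is not an eigenvalue of $T$, and $|t_{xx}|=|(\operatorname{sgn}T)_{01}|$ for $r=1$. Hölder's inequality gives

$$(T\operatorname{sgn}T)_{00}=|T|_{00}\ge m_2^{3/2}m_4^{-1/2}.$$

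Expanding the left side, we obtain

$$|t_{xx}|\ge\frac{m_2^{3/2}m_4^{-1/2}-|J_{-1}|-|h_0-\mu|}{|J_0|}. \tag{8}$$

For $\Delta_2=\mu=J_{-1}=0$, the right side equals $|J_0|/\sqrt{J_0^2+J_1^2}$.

For $\Delta_1\ge1$, put $w=\sqrt{\Delta_1^2-1}$. One of the phases with $J_{-1}=0$ gives

$$J_j=1-\cos2\pi(j+1)\beta-w\sin2\pi(j+1)\beta .$$

To three decimals, $J_0=1.737+0.675w$ and $J_1=0.913-0.996w$. Thus $|J_1|<J_0$ for $w\le8$, and the right side of Eq. (8) exceeds $1/\sqrt2$. It is continuous in all parameters, so this remains true for nearby couplings on an interval of $\theta$. Equation (2) then gives $C_{\max}>2$. ∎

## IV. Investigation of the MKS polynomial

In the normalization of Ref. [7], the three-party polynomial is

$$C^{3MKS}=\tfrac14\,\omega\big(a'bc+ab'c+abc'+a'b'c+a'bc'+ab'c'-abc-a'b'c'\big).$$

A value above $1$ proves genuine three-party non-locality [24,25].

**Corollary.** *Let two parties hold one block each and a third party hold two blocks. In the localized phase, $C^{3MKS}>1.06$ occurs with positive probability for blocks of fixed size at arbitrarily large mutual distances, at suitable fillings in any given open interval. In the extended phase, $C^{3MKS}\le1+o(1)$ as the distances grow, uniformly in $\theta$ and $\mu$.*

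*Proof.* The second statement follows from Theorem 1(a). For the first, use Theorem 2 with $n=4$. The third party treats $|00\rangle$ and $(|10\rangle+|01\rangle)/\sqrt2$ as one qubit. Then $|W_4\rangle$ becomes

$$\tfrac12|100\rangle+\tfrac12|010\rangle+\tfrac1{\sqrt2}|001\rangle .$$

Let each party measure $Z\cos\vartheta+X\sin\vartheta$ as the unprimed observable and $Z\cos\vartheta-X\sin\vartheta$ as the primed one, with $Z=+1$ on $|1\rangle$. In this state,

$$C^{3MKS}=\cos^3\vartheta\,\langle ZZZ\rangle-\cos\vartheta\sin^2\vartheta\,\langle XXZ+XZX+ZXX\rangle .$$

The two expectations are $1$ and $-(\frac12+\sqrt2)$. For $\cos\vartheta=\sqrt{2/3}$, the value is $(5+2\sqrt2)/(3\sqrt6)>1.065$. It remains to take $\epsilon$ small in Theorem 2. ∎

A statement for more parties follows from Ref. [26]. There, every entangled permutation symmetric pure state is shown to give correlations outside the convex hull of no-signaling correlations that factorize across some bipartition. This hull is closed. Hence, for every $n=2^k\ge4$, the states of Theorem 2 with small $\epsilon$ are genuinely $n$-party non-local in this sense.

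## V. Conclusion

We proved that the CHSH function detects both boundaries of the extended phase of the extended Harper model. At the boundary with the critical phase, the uniform violation across every bond is lost. At the boundary with the localized phase, the violation at infinite distance jumps from $2$ to $2\sqrt2$. Repeated mirror resonances also produce genuine multipartite non-locality at arbitrarily large distances.

Some questions remain open. Theorem 2 tunes the filling to the distance and makes no claim at exactly half filling. It shows that the violation probability is positive but gives no lower bound on its size. We have also not determined $B_{\rm far}$ inside the critical phase, where the rare violations at distances three and five reported in Ref. [7] may extend further.

## Appendix A. Spectral properties and purity

*Lyapunov exponent.* We use the following result of Jitomirskaya and Marx [18]. Let $g\in[0,1)^2$ be nonzero, and let $E$ belong to the spectrum of $\mathcal H(g,\theta)$. Then products of the matrices

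$$\begin{pmatrix}E-2\cos2\pi(\theta+j\beta)&-\tilde J_{j-1}\\ \tilde J_j&0\end{pmatrix} \tag{A1}$$

have Lyapunov exponent $\ln\Lambda$, where

$$\Lambda=\tfrac12\Big(1+\sqrt{1-g_1^2}\Big),\qquad\ln\Lambda>\int_0^1\ln|\tilde J_0|\,d\theta. \tag{A2}$$

The difference of the two sides is the Lyapunov exponent of the eigenvalue equation. The statement also holds at $g=0$, because $\int_0^1\ln|E-2\cos2\pi\theta|\,d\theta=0$ for $|E|\le2$.

*No eigenvalues in the extended phase.* We follow Delyon's duality argument [27]. The case $\Delta_1=\Delta_2=0$ is the free chain. Otherwise, suppose that $Hu=Eu$ with $0\ne u\in\ell^2$, and put $\hat u(x)=\sum_ju(j)e^{2\pi ijx}$. Fourier transformation shows that, for almost every $x$, the sequence

$$\varphi(m)=e^{2\pi im\theta}\,\hat u(x+m\beta)$$

solves $\mathcal H(g,x)\varphi=E\varphi$ with $g=(\Delta_2/2,\Delta_1)\in[0,1)^2$.

The sum $\sum_m|\varphi(m)|^2/(1+m^2)$ is integrable in $x$. Hence $\varphi$ is a nonzero, polynomially bounded solution for a set of $x$ of positive measure. In particular, $E$ is in the spectrum of $\mathcal H(g,x)$. By Eq. (A2) and Oseledets' theorem, however, for almost every $x$ each nonzero solution grows exponentially in at least one direction. This is a contradiction.

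*Proof of (P2).* If $P_{00}=1$, the function $G_{00}(z)=\langle\delta_0,(H-z)^{-1}\delta_0\rangle$ is analytic and negative on $(\mu,\infty)$. We have

$$-1/G_{00}=z-h_0+J_0^2m_+(z)+J_{-1}^2m_-(z),$$

where $m_\pm$ are the boundary Green functions of the two half-lines. Their spectral measures are positive, so neither has weight above $\mu$. The spectrum of each half-line contains $\Sigma$, since approximate eigenvectors can be translated into it. Hence $\mu\ge\max\Sigma$. The case $P_{00}=0$ is analogous.

*Purity.* This is a special case of the analysis of Araki and Matsui [28], and we give a short proof. Consider the cyclic representation of the spin algebra defined by $\omega$. Its even subalgebra coincides with the even fermion algebra. It therefore acts irreducibly on the even subspace, which is the even part of a Fock space.

Let $Z$ belong to the commutant. Rotations about the $z$ axis preserve $\omega$, so it suffices to consider $Z$ of a definite charge $m$.

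If $m$ is even, $Z$ preserves the even subspace and is a scalar there. By cyclicity it is a scalar everywhere, and it vanishes unless $m=0$. If $m$ is odd, the even case gives $Z^2=0$ and $Z^\dagger Z=c$ for some scalar $c$. Then $c^2=(Z^2)^\dagger Z^2=0$, so $Z=0$. The commutant is therefore trivial, and $\omega$ is pure.

## Appendix B. Green function estimate

We keep the setting of the Proposition and write $\mathcal H_r=\mathcal H(g_r,\theta_r)$. Constants $C,c>0$ may depend on the regular triple, but not on $r$.

For an interval $I$, let $\mathcal H_I$ be the restriction of $\mathcal H_r$ to $I$, and let $G_I(z)=(\mathcal H_I-z)^{-1}$. For an end $b$ of $I$ with outer neighbor $b'$, put

$$\Gamma_b(x;z)=(\mathcal H_r)_{b'b}\,G_I(b,x;z).$$

**Lemma 2.** *There are $\gamma,\eta_0>0$ such that the following holds for large $r$. Let $E'$ be real with $|E'-E|\le\eta_0$. Let $y\le r/2$ with $|y|\ge C$, and put $s=\lfloor|y|/10\rfloor$. Then there are a site $x\in\{0,y\}$ and an interval $I$ with $x\in I\subset[x-7s,x+7s]$ such that*

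$$\|G_I(E')\|\le e^{Cs},\qquad|\Gamma_b(x;E'+i\eta)|\le e^{-\gamma s} \tag{B1}$$

*for both ends $b$ and all $|\eta|\le\eta_0$.*

*Proof. Upper bounds.* By Eq. (A2), we can choose $\gamma>0$ with $\int\ln|\tilde J_0|\,d\theta<\ln\Lambda-2\gamma$ at the coupling $g$. Put $\varepsilon=\gamma/20$.

The determinants $\det(z-\mathcal H_I)$ are entries of products of the matrices (A1). By unique ergodicity, the Lyapunov exponent bounds such products from above uniformly in the phase [29]. We apply this at one large fixed length, extend it by continuity to a neighborhood of $(g,E)$, and use submultiplicativity. The same argument applies to products of hoppings. For some $\eta_0>0$, large $r$, and $|\operatorname{Re}z-E|,|\operatorname{Im}z|\le\eta_0$, we obtain

$$|\det(z-\mathcal H_I)|\le C(\Lambda e^{\varepsilon})^{|I|},\qquad\prod_{j\in I}|\tilde J_j|\le C(\Lambda e^{-2\gamma})^{|I|}. \tag{B2}$$

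*A polynomial.* Put $k=8s+1$ and $I_j=[j-4s,j+4s]$. By reflection symmetry, $\det(E'-\mathcal H_{I_j})$ is an even trigonometric polynomial in $\theta_r+j\beta$. It can thus be written as $p(\xi_j)$, where $\xi_j=2\cos2\pi(\theta_r+j\beta)$ and $p$ is a polynomial of degree $k$.

Up to sign, the leading coefficient of $p$ is the determinant of the $k\times k$ tridiagonal matrix with diagonal $1$ and off-diagonal $g_{r,1}/2$. This determinant equals

$$\sum_{i=0}^k\Lambda_r^{k-i}(1-\Lambda_r)^i\ge\Lambda_r^k,$$

where $\Lambda_r\to\Lambda$ is the value of Eq. (A2) at $g_r$.

*Interpolation points.* Take $s\ge m_0$ and choose the following set of $k+1$ integers:

$$X=\begin{cases}[-2s-m_0,\,-m_0]\cup[y-3s,\,y+3s],&y\le r/4,\\ [-3s,\,3s]\cup[y-2s,\,y],&r/4<y\le r/2.\end{cases}$$

For distinct $j,j'\in X$,

$$|\xi_j-\xi_{j'}|=|2\sin\pi(2\theta_r+(j+j')\beta)|\;|2\sin\pi(j-j')\beta|. \tag{B3}$$

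We claim that both factors are at least $c|y|^{-C}$. For the second factor, this is the Diophantine condition. For the first, put $m=j+j'$. In both cases $m<r$, and

$$\|2\theta_r+m\beta\|_{\mathbb T}=\|(r-m)\beta\|_{\mathbb T}\ge\kappa(r-m)^{-\tau}. \tag{B4}$$

If $y>r/4$, then $r-m\le5y$, and the claim follows. If $y\le r/4$, then $m_0\le|m|\le3|y|$. When $|m|^{-\tau'}\ge18/r$, Eq. (7) and $\|2\theta_r-2\theta\|_{\mathbb T}\le9/r$ give the lower bound $|m|^{-\tau'}/2$. Otherwise $r<18|m|^{\tau'}$, and Eq. (B4) gives the claim.

We may therefore truncate the function $\ln|2\sin\pi\,\cdot\,|$ from below at the level $-C\ln|y|$ without changing any factor. The truncated function has non-negative mean and variation $O(\ln s)$. For Diophantine $\beta$, any $L$ consecutive points of an orbit have discrepancy $O(L^{-\sigma})$ for some $\sigma>0$ [30]. Apply Koksma's inequality [30] on the at most three intervals forming $X\setminus\{j\}$. This gives

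$$\prod_{j'\in X\setminus\{j\}}|\xi_j-\xi_{j'}|\ge\exp(-Cs^{1-\sigma}\ln s).$$

*Conclusion.* By Lagrange interpolation, the leading coefficient of $p$ equals

$$\sum_{j\in X}\frac{p(\xi_j)}{\prod_{j'\ne j}(\xi_j-\xi_{j'})}.$$

Hence, for large $r$ and $s$, some $j\in X$ satisfies $|p(\xi_j)|\ge(\Lambda e^{-\varepsilon})^k$. Take $I=I_j$, and let $x\in\{0,y\}$ be the site within $3s$ of $j$. Then $x$ is at distance at least $s$ from both ends of $I$.

The lower bound on the determinant gives the first part of Eq. (B1). The same lower bound holds at $E'+i\eta$, because the zeros of the determinant are real. By Cramer's rule, $|\Gamma_b|$ is a product of $L\ge s$ hoppings and a determinant of size $k-L$, divided by the full determinant. Equation (B2) then gives

$$|\Gamma_b|\le Ce^{-2\gamma s+2\varepsilon k}\le e^{-\gamma s}$$

for large $s$. ∎

## Appendix C. Proof of the Proposition

*Step 1: decay of solutions.* Let $\mathcal H_r\varphi=E'\varphi$ with $|E'-E|\le\eta_0$, and suppose that

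$$\varphi(0)\ne0,\qquad|\varphi(j)|\le M(1+|j|)\,|\varphi(0)|\quad\text{for all }j. \tag{C1}$$

For the interval of Lemma 2, we have $\varphi(x)=-\sum_b\Gamma_b(x;E')\varphi(b')$. The alternative $x=0$ would give $1\le2M(8s+2)e^{-\gamma s}$, which is false for large $s$. Thus $x=y$ once $|y|$ exceeds a constant depending on $M$. It follows that

$$|\varphi(y)|\le C_Me^{-c|y|}\,|\varphi(0)|\qquad(y\le r/2). \tag{C2}$$

*Step 2: an even and an odd eigenvector.* On each of the subspaces $R=\pm1$, the operator $\mathcal H_r$ is a half-line Jacobi matrix with nonzero hopping. It therefore has a spectral representation

$$\Big\langle\delta_j,\tfrac{1\pm R}2F(\mathcal H_r)\,\delta_{j'}\Big\rangle=\int F(E')\,\varphi_{E'}(j)\varphi_{E'}(j')\,d\rho(E'),$$

where the $\varphi_{E'}$ are real solutions of the given parity. In particular, $\int\varphi_{E'}(j)^2d\rho\le1$ for every $j$.

The moments of the measure $2\varphi_{E'}(0)^2d\rho$ converge to those of the spectral measure of $\delta_0$ for $\mathcal H(g,\theta)$. The latter has an atom of weight $\psi(0)^2$ at $E$. Hence there are intervals shrinking to $E$ that carry weight at least $\psi(0)^2/2$.

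Since $\sum_j(1+|j|)^{-2}<3$, the energies with

$$\sum_j\frac{\varphi_{E'}(j)^2}{(1+|j|)^2}>M^2\varphi_{E'}(0)^2$$

carry weight at most $6/M^2$. Fix $M^2>12/\psi(0)^2$. Then each of the shrinking intervals contains an energy whose solution satisfies Eq. (C1). By Eq. (C2) and parity, this solution is an eigenvector.

We obtain normalized eigenvectors $\psi_r^\pm$ with $\psi_r^\pm(0)>0$ and eigenvalues $E_r^\pm\to E$. The restrictions of $\sqrt2\,\psi_r^\pm$ to $j<r/2$ have norms tending to one, and they decay exponentially, uniformly in $r$. They are thus precompact in $\ell^2$. Every limit point is a normalized eigenvector of $\mathcal H(g,\theta)$ at $E$, and equals $\psi$ by simplicity. Therefore

$$\Big\|\psi_r^\pm-\frac{\psi\pm R\psi}{\sqrt2}\Big\|\to0. \tag{C3}$$

No hopping vanishes, so constancy of the Wronskian shows that the eigenvalues of $\mathcal H_r$ are simple. In particular, $E_r^+\ne E_r^-$. Let $(E_r,\psi_r)$ be the pair with the lower energy. Then $Q_r\psi_r^\pm=0$. The phase $\theta_r$ satisfies Eq. (7), with new constants, by the Diophantine condition. The new triple is thus regular.

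*Step 3: strong convergence.* By Eq. (C3), the projection $\Pi_r$ onto the span of $\psi_r^\pm$ converges strongly to $|\psi\rangle\langle\psi|$. For fixed $j$, the spectral measure of $(1-\Pi_r)\delta_j$ therefore converges weakly to that of $(1-|\psi\rangle\langle\psi|)\delta_j$, which has no atom at $E$.

We have $Q_r\delta_j=Q_r(1-\Pi_r)\delta_j$. In this expression the step function at $E_r$ can be replaced by a fixed continuous function, with an error that is arbitrarily small for large $r$. Continuous functions of $\mathcal H_r$ converge strongly. Hence $Q_r\to Q$ strongly.

*Step 4: the Fermi sea.* We show that, uniformly for large $r$,

$$\|(1-\chi)Q_r\delta_y\|\le Ce^{-c|y|}\qquad(y\le0). \tag{C4}$$

It suffices to consider large $|y|$. With $G(z)=(\mathcal H_r-z)^{-1}$,

$$2Q_r=1-|\psi_r\rangle\langle\psi_r|-\frac2\pi\int_0^\infty\operatorname{Re}G(E_r+i\eta)\,d\eta .$$

The first term does not contribute, and the second is bounded by Eq. (C2). We split the integral into three ranges.

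The range $\eta>\eta_0$ gives $\arctan[(\mathcal H_r-E_r)/\eta_0]$. This is an analytic function of $\mathcal H_r$, so a polynomial of degree $|y|$ approximates it within $Ce^{-c|y|}$. Such a polynomial does not connect $y$ to any site $j\ge1$.

For $\eta\le\eta_0$, we use Lemma 2 at $E'=E_r$. Step 1 applied to $\psi_r$ shows that $x=y$, so the interval lies in $j<0$. The resolvent identity gives

$$(1-\chi)G(z)\delta_y=-\sum_b\Gamma_b(y;z)\,(1-\chi)G(z)\delta_{b'} .$$

Put $\eta_1=e^{-C_1s}$, with $C_1$ chosen below. Since $\|G\|\le1/\eta$, the range $\eta_1\le\eta\le\eta_0$ contributes at most $Cse^{-\gamma s}$.

For $\eta<\eta_1$, the first bound in Eq. (B1) gives

$$|\Gamma_b(y;E_r+i\eta)-\Gamma_b(y;E_r)|\le\eta\,e^{Cs}.$$

Replacing $\Gamma_b$ by its real value at $E_r$ thus costs at most $2\eta_1e^{Cs}$, which is below $e^{-s}$ for large enough $C_1$. The remaining operator $\int_0^{\eta_1}\operatorname{Re}G\,d\eta$ has norm at most $\pi/2$. It contributes at most $\pi e^{-\gamma s}$. This proves Eq. (C4).

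By Step 3, the same bound holds for $Q$, so $[\chi,Q]$ is Hilbert-Schmidt. Finally,

$$\|[\chi,Q_r-Q]\|_2^2=2\sum_{y\le0}\|(1-\chi)(Q_r-Q)\delta_y\|^2\to0$$

by dominated convergence. ∎
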